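\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bS}{\mathbf{S}}

\title[The Lindenstrauss theorem for multilinear ideals]
{A short proof of the Lindenstrauss theorem for multilinear ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carando, Lassalle and Mazzitelli proved that, in a stable Banach ideal of multilinear forms,
those forms whose Arens extensions all attain their norms at a common point are dense. We give a
short, self-contained proof based on a rank-one perturbation in a single variable and Baire's
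theorem. It needs neither stability nor completeness of the ideal. The method also gives their
results on vector-valued and on symmetric mappings, again under weaker hypotheses.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Bishop and Phelps \cite{BP}, every continuous functional on a Banach space is a
norm limit of functionals which attain their norms. The analogous statements for operators
\cite{Lind} and for bilinear forms \cite{AAP} are false. Lindenstrauss \cite{Lind} found that
density is restored for operators if one only asks the second adjoint to attain its norm. For an
$N$-linear mapping, the role of the second adjoint is played by its $N!$ Arens extensions
\cite{Arens}. Acosta \cite{Aco} obtained a Lindenstrauss theorem for one extension of a bilinear
form, and Aron, Garc\'{\i}a and Maestre \cite{ArGM} for both extensions at the same point. Acosta,
Garc\'{\i}a and Maestre \cite{AGM} then proved the simultaneous version for every $N$, and also
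for several multilinear ideals, with approximation in the ideal norm.

Carando, Lassalle and Mazzitelli \cite[Theorem~1.2]{CLM} extended this to all Banach ideals of
forms which are \emph{stable}. Their proof runs the construction of \cite{AGM} inside the ideal.
That construction is an infinite recursion. At each step one adds a sum, indexed by subsets of
$\{1,\dots,N\}$, of products of two partial evaluations of the current form; the coefficients and
the points of evaluation must be tuned so that later steps do not undo earlier ones. Stability is
the requirement that these products belong to the ideal, with control of their norms.

In this note we prove the theorem for every normed ideal (Theorem~\ref{main}), without that
construction. The simplification comes from treating the variables separately. We ask of a form
that some fixed vector can be put in the $k$-th place of \emph{every} almost norming tuple, leaving
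it almost norming. This is an open condition, and one rank-one perturbation in the $k$-th variable
achieves it. Baire's theorem then achieves it for all variables and all accuracies at once. Since
the $N$ substitutions can be made in any order, all the Arens extensions are handled together.
Thus there are no sums over subsets, no sequences of parameters and no tail estimates. We use only
the theorems of Hahn-Banach, Banach-Alaoglu and Baire.

Corollary~\ref{vector} is the vector-valued version, obtained in \cite[Corollary~1.3]{CLM} under
regularity and stability assumptions. In Section~\ref{sec:sym} we adapt the argument to symmetric
mappings, and recover \cite[Theorem~3.1]{CLM} with no use of tensor products or integral
representations.

Several ingredients are not new. Perturbing a mapping at an almost norming point, so as to force
mixed tuples to be almost norming, is the idea behind \cite{Lind,ArGM,AGM}. The fact that a
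perturbation involving one variable is a composition with a rank-one operator, and so stays in any
ideal, is how the trilinear case is settled in \cite[Corollary~1.4]{CLM}. The contractions
$x\mapsto(1-t)x+tf(x)a$ and the chaining of estimates for deficits appear in Falc\'o's recent proof
of the polynomial Lindenstrauss theorem \cite{Fal}, within a recursion with rapidly decreasing
parameters. Finally, applying Baire's theorem to sets defined through almost maximizing points is a
familiar device for variational principles \cite{DGZ}; see \cite{JMR} for residuality in norm
attainment problems. What we add is the open one-variable condition of Definition~\ref{defG}, and
the observation that it suffices for every $N$.

\section{Lindenstrauss theorem in arbitrary multilinear ideals}\label{sec:ideals}

All Banach spaces are nonzero, and may be real or complex. We write $X'$, $B_X$, $S_X$ and $\LL(X)$
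for the dual, the closed unit ball, the unit sphere and the space of bounded operators of $X$. For
$\X=X_1\times\cdots\times X_N$ we put $B_\X=B_{X_1}\times\cdots\times B_{X_N}$, and define $S_\X$
likewise. The space of continuous $N$-linear mappings from $\X$ to $Y$, with the supremum norm, is
$\LL(^N\X;Y)$; we omit $Y$ when it is the scalar field. One \emph{Arens extension} of
$\Phi\in\LL(^N\X;Y)$ is the $Y''$-valued mapping
\[
\overline\Phi(x_1'',\dots,x_N'')
=w^*\text{-}\lim_{\alpha_1}\cdots\lim_{\alpha_N}\Phi(x_{1,\alpha_1},\dots,x_{N,\alpha_N}),
\]
where $(x_{k,\alpha_k})$ is any bounded net in $X_k$ which converges weak-star to $x_k''\in X_k''$.
The other extensions arise by permuting the limits. All of them have norm $\|\Phi\|$.

A \emph{normed ideal} $\U$ of $N$-linear mappings provides linear subspaces $\U(\X;Y)$ of
$\LL(^N\X;Y)$, each with a norm $\|\cdot\|_\U$. Of its axioms we need only the following one. If
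$\Phi\in\U(\X;Y)$, $R\in\LL(Y)$ and $\bS=(S_1,\dots,S_N)$ with $S_k\in\LL(X_k)$, then
$R\circ\Phi\circ\bS\in\U(\X;Y)$ and
\begin{equation}\label{ideal}
\|R\circ\Phi\circ\bS\|_\U\le\|R\|\,\|\Phi\|_\U\,\|S_1\|\cdots\|S_N\|.
\end{equation}

\begin{theorem}\label{main}
Let $\U$ be any normed ideal of $N$-linear forms and let $\X=X_1\times\cdots\times X_N$. Every
$\Phi\in\U(\X)$ is a $\|\cdot\|_\U$-limit of forms in $\U(\X)$ whose Arens extensions all attain
the supremum norm at a common $N$-tuple.
\end{theorem}

The \emph{deficit} of a form $\Psi\in\LL(^N\X)$ at $\x\in B_\X$ is
\[
d_\Psi(\x)=\|\Psi\|-|\Psi(\x)|.
\]
Its infimum over $B_\X$ is $0$, and $|d_\Psi-d_\Phi|\le2\|\Psi-\Phi\|$. We denote by $\x[k:a]$ the
tuple obtained from $\x$ on replacing $x_k$ by $a$.

\begin{definition}\label{defG}
For $1\le k\le N$ and $n\in\N$, let $G_{k,n}$ be the set of forms $\Psi\in\LL(^N\X)$ for which
there are $a\in B_{X_k}$ and $C>0$ such that
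\begin{equation}\label{G}
\sup_{\x\in B_\X}\big(d_\Psi(\x[k:a])-C\,d_\Psi(\x)\big)<\frac1n .
\end{equation}
\end{definition}

For fixed $a$ and $C$ the supremum is a Lipschitz function of $\Psi$, so $G_{k,n}$ is open. The
next two lemmas show how to get into these sets and why this is enough.

\begin{lemma}\label{perturb}
Given $\Phi\in\LL(^N\X)$, $k$, $n$ and $0<t<1$, there is a rank-one operator $P\in\LL(X_k)$ of norm
one such that the form
\[
\Psi(\x)=\Phi\big(\x[k:(1-t)x_k+tPx_k]\big)
\]
belongs to $G_{k,n}$.
\end{lemma}

\begin{proof}
Choose $\ba\in S_\X$ with $\eta:=d_\Phi(\ba)<t/n$, and $f\in S_{X_k'}$ with $f(a_k)=1$. Let
$P=f(\cdot)\,a_k$. Then $\Psi$ and $\Phi$ agree at all tuples whose $k$-th coordinate is $a_k$.
Hence $\|\Phi\|=|\Psi(\ba)|+\eta\le\|\Psi\|+\eta$ and, for $\x\in B_\X$,
\begin{align*}
|\Psi(\x)|&=\big|(1-t)\Phi(\x)+tf(x_k)\Psi(\x[k:a_k])\big|\\
&\le(1-t)\|\Psi\|+\eta+t\,|\Psi(\x[k:a_k])|.
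\end{align*}
This says that $t\,d_\Psi(\x[k:a_k])-d_\Psi(\x)\le\eta$. Dividing by $t$ we get \eqref{G}, with
$a=a_k$ and $C=1/t$.
\end{proof}

\begin{lemma}\label{limit}
If $\Psi$ belongs to every $G_{k,n}$, then all its Arens extensions attain their norms at a common
$N$-tuple.
\end{lemma}

\begin{proof}
Let $a_{k,n}$ and $C_{k,n}$ satisfy \eqref{G}, and put $C_n=\max_kC_{k,n}$. Fix $n_1,\dots,n_N$.
Starting from any $\x\in B_\X$, replace $x_N$ by $a_{N,n_N}$, then $x_{N-1}$ by $a_{N-1,n_{N-1}}$,
and so on. By \eqref{G}, the replacement in the $k$-th place turns a deficit $d$ into a deficit of
at most $1/n_k+C_{n_k}d$. Since the initial deficit $d_\Psi(\x)$ can be taken arbitrarily small,
\begin{equation}\label{chain}
d_\Psi(a_{1,n_1},\dots,a_{N,n_N})
\le\frac1{n_1}+\frac{C_{n_1}}{n_2}+\dots+\frac{C_{n_1}\cdots C_{n_{N-1}}}{n_N}.
\end{equation}
For each $k$, fix a subnet of $(a_{k,n})_n$ which converges weak-star to some $a_k''\in B_{X_k''}$.
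Take limits in \eqref{chain} along these subnets, first in $n_N$ and last in $n_1$. The terms on
the right vanish one by one, and we obtain $|\overline\Psi(a_1'',\dots,a_N'')|=\|\Psi\|$. The
replacements may be made in any other order, with the same vectors $a_{k,n}$. This gives the same
equality, at the same point, for each of the other extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the Banach space $E=\LL(X_1)\times\cdots\times\LL(X_N)$ and the sets
\[
E_{k,n}=\{\bS\in E:\ \Phi\circ\bS\in G_{k,n}\}.
\]
They are open, because $\bS\mapsto\Phi\circ\bS$ is continuous. They are also dense. Indeed, given
$\bS\in E$ and $0<t<1$, apply Lemma~\ref{perturb} to $\Phi\circ\bS$: changing $S_k$ to
$S_k((1-t)I+tP)$ moves it by at most $2t\|S_k\|$ and produces an element of $E_{k,n}$.

By Baire's theorem, there are $\bS\in\bigcap_{k,n}E_{k,n}$ arbitrarily close to $(I,\dots,I)$. By
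Lemma~\ref{limit}, the Arens extensions of each such $\Phi\circ\bS$ attain their norms at a common
tuple. Finally, \eqref{ideal} says that $\bS\mapsto\Phi\circ\bS$ is a bounded $N$-linear mapping
into $\U(\X)$, so $\|\Phi\circ\bS-\Phi\|_\U\to0$ as $\bS\to(I,\dots,I)$.
\end{proof}

For vector-valued mappings we regard, as usual, the functional as one more variable. Put $X_0=Y'$
and associate with $\Psi\in\LL(^N\X;Y)$ the $(N+1)$-linear form
$\widetilde\Psi(y',\x)=y'(\Psi(\x))$ on $X_0\times\X$, which has the same norm. Suppose that all
the Arens extensions of $\widetilde\Psi$ attain their norms at $(a_0'',\dots,a_N'')$, and let
$(y_\alpha')$ be a net in $B_{Y'}$ converging weak-star to $a_0''$. Given any Arens extension
$\overline\Psi$ of $\Psi$, extend $\widetilde\Psi$ in the same order, with the limit in $y'$
outermost. We get
\begin{equation}\label{transfer}
\|\Psi\|=\lim_\alpha\big|\overline\Psi(a_1'',\dots,a_N'')(y_\alpha')\big|
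\le\big\|\overline\Psi(a_1'',\dots,a_N'')\big\|,
\end{equation}
so all the extensions of $\Psi$ attain their norms at $(a_1'',\dots,a_N'')$.

\begin{corollary}\label{vector}
Theorem~\ref{main} holds for $\U(\X;Y)$, for every normed ideal $\U$ of $N$-linear mappings and
every Banach space $Y$.
\end{corollary}

\begin{proof}
When Lemma~\ref{perturb} is applied to a form $\widetilde\Phi$ and to $k=0$, the operator $P$ can
be taken to be an adjoint. To see this, choose $\ba\in S_\X$ with $\|\Phi(\ba)\|>\|\Phi\|-t/n$,
write $\Phi(\ba)=\|\Phi(\ba)\|\,y$ with $y\in S_Y$, and pick $a_0\in S_{Y'}$ with $a_0(y)=1$. In
the proof of the lemma use the point $(a_0,\ba)$, and let $f$ be evaluation at $y$. Then $P=Q'$,
where $Q=a_0(\cdot)\,y$.

The form associated with $R\circ\Phi\circ\bS$ is $\widetilde\Phi\circ(R',\bS)$. So the proof of
Theorem~\ref{main} applies to $\widetilde\Phi$, with the factor $\LL(X_0)$ of $E$ replaced by its
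closed subalgebra $\{R':R\in\LL(Y)\}$. It gives $(R,\bS)$ arbitrarily close to $(I,\dots,I)$ such
that the extensions of $\widetilde\Phi\circ(R',\bS)$ attain their norms at a common tuple. We
conclude by \eqref{transfer} and \eqref{ideal}.
\end{proof}

\section{Lindenstrauss theorem for symmetric mappings}\label{sec:sym}

Let now $X_1=\dots=X_N=X$, and let $\LL_s(^NX;Y)$ be the Banach space of continuous symmetric
$N$-linear mappings. To preserve symmetry we compose with the same operator in all the variables,
and this operator has to almost fix $N$ vectors instead of one. We therefore assume that $X$ has
the \emph{metric approximation property}: the identity can be approximated on any finite set by
finite-rank contractions. This holds whenever $X'$ is separable and has the approximation property,
by classical results of Grothendieck (see \cite[Section~3]{Cas}). Consequently, the next statement
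contains \cite[Theorem~3.1]{CLM}, where $X$ satisfies the latter hypotheses and $Y$ is a dual space
or has property $(\beta)$.

\begin{theorem}\label{sym}
Let $X$ have the metric approximation property and let $Y$ be any Banach space. The mappings in
$\LL_s(^NX;Y)$ whose Arens extensions all attain their norms at a common $N$-tuple are dense in
$\LL_s(^NX;Y)$.
\end{theorem}

\begin{proof}
Put $X_0=Y'$ and $B=B_{X_0}\times B_\X$, and write $d_\Psi$ for the deficit of $\widetilde\Psi$.
Let $H_n$ be the set of $\Psi\in\LL_s(^NX;Y)$ for which there are $C>0$ and finite-rank
contractions $T_k\in\LL(X_k)$ such that
\begin{equation}\label{H}
\sup_{\x\in B}\big(d_\Psi(\x[k:T_kx_k])-C\,d_\Psi(\x)\big)<\frac1n\qquad(0\le k\le N).
\end{equation}
As before, $H_n$ is open.

To see that it is dense, fix $\Phi\in\LL_s(^NX;Y)$ and $0<t<1$, and choose $\ba\in B_\X$ with
$\|\Phi(\ba)\|>\|\Phi\|-t^2$. By hypothesis there is a finite-rank contraction $T$ on $X$ such
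that, with $S=(1-t)I+tT$, the vector $v=\Phi(Sa_1,\dots,Sa_N)$ still has norm greater than
$\|\Phi\|-t^2$. Let $Q$ be a rank-one contraction on $Y$ with $Qv=v$, and set
\[
\Psi=((1-t)I+tQ)\circ\Phi\circ(S,\dots,S).
\]
Then $\Psi$ is symmetric, $\|\Psi\|>\|\Phi\|-t^2$ and $\|\Psi-\Phi\|\le2(N+1)t\|\Phi\|$. Put
$T_0=Q'$ and $T_1=\dots=T_N=T$. For $\x\in B$, multilinearity expresses $\widetilde\Psi(\x)$ as a
convex combination of values of $\widetilde\Phi$ on $B$, in which the value at $\x[k:T_kx_k]$ has
weight $w=t(1-t)^N$. Therefore
\[
w\,d_\Phi(\x[k:T_kx_k])\le\|\Phi\|-|\widetilde\Psi(\x)|\le d_\Psi(\x)+t^2,
\]
and so
\[
d_\Psi(\x[k:T_kx_k])-\frac1w\,d_\Psi(\x)\le\frac{t}{(1-t)^N}+4(N+1)t\|\Phi\|.
\]
For small $t$, the mapping $\Psi$ is thus in $H_n$ and as close to $\Phi$ as we wish.

By Baire's theorem, $\bigcap_nH_n$ is dense. Let $\Psi$ belong to it, with operators $T_{k,n}$ and
constants $C_n$ as in \eqref{H}. Take $\x^m\in B$ with $d_\Psi(\x^m)\to0$. Since the $T_{k,n}$ have
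finite rank, after passing to a diagonal subsequence the norm limits
$a_{k,n}=\lim_mT_{k,n}x_k^m\in B_{X_k}$ exist for all $k$ and $n$. Fix $n_0,\dots,n_N$, replace the
coordinates $x_k^m$ by $T_{k,n_k}x_k^m$ one at a time using \eqref{H}, and let $m\to\infty$. This
gives \eqref{chain} for the $(N+1)$-linear form $\widetilde\Psi$, for every ordering of its
variables. As in Lemma~\ref{limit}, all the Arens extensions of $\widetilde\Psi$ attain their norms
at a common tuple, and by \eqref{transfer} so do those of $\Psi$.
\end{proof}

\subsection*{Final remark}
If $\U$ is a Banach ideal, then $\|\cdot\|\le\|\cdot\|_\U$, so each $G_{k,n}\cap\U(\X)$ is open in
$\U(\X)$. It is also dense, by Lemma~\ref{perturb} and \eqref{ideal}. In this case, therefore, the
forms whose Arens extensions attain their norms at a common tuple contain a dense $G_\delta$ subset
of $\U(\X)$.

\end{document}
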